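\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\EE}{\mathbb E}

\title{The order of $\tau$-critical hypergraphs and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $3$-uniform $\tau$-critical hypergraph with transversal number $t$ has at most $\binom{t+2}{2}$ vertices. This is tight for every $t$ and settles a conjecture of Szemer\'edi and Petruska from 1972. For every $k\ge4$ and all large $t$, we show that the maximum in the $k$-uniform case is exactly $\binom{t+k-2}{k-1}+t+k-2$ and that the extremal hypergraph is unique. This answers a question of Tuza for large $t$. Both results follow from a strengthening of Bollob\'as' set-pair inequality that counts the vertices together with the sets. For sets of general size, our proof resembles the dimension-free method of Alon, Jin and Sudakov.
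\end{abstract}

\section{Introduction}

\subsection{The number of vertices of critical hypergraphs}

A classical theorem of Erd\H{o}s and Gallai~\cite{EG} states that a $\tau$-critical graph with transversal number $t$ has at most $2t$ vertices. Here a \emph{transversal} of a hypergraph $H$ is a set of vertices meeting every edge, and $\tau(H)$ is the smallest size of a transversal. The hypergraph is \emph{$\tau$-critical} if it has no isolated vertices and deleting any edge decreases $\tau$. Every hypergraph contains a $\tau$-critical one with the same transversal number, so bounds for critical hypergraphs can be read as Helly-type theorems for transversals.

Bollob\'as~\cite{Bol} showed that the maximum number of edges of a $k$-uniform $\tau$-critical hypergraph with $\tau=t$ is $\binom{t+k-1}{k}$. The maximum number of vertices, which we denote by $v(k,t)$, has been harder to determine. The natural candidate is the following hypergraph $H_{k,t}$. Take a set $X$ of size $t+k-2$, and for every $(k-1)$-subset $A$ of $X$ take a new vertex $v_A$ and the edge $A\cup\{v_A\}$. This gives
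\begin{equation}\label{eq:lower}
v(k,t)\ge\binom{t+k-2}{k-1}+t+k-2 .
\end{equation}

For $k=3$ the right-hand side is $\binom{t+2}{2}$. In 1972, Szemer\'edi and Petruska~\cite{SP} conjectured, in the equivalent language of maximum cliques, that this is the truth, and proved the upper bound $8t^2+3t$. Gy\'arf\'as, Lehel and Tuza~\cite{GLT} improved the bound to $2t^2+t$. The conjecture was verified for $t\le4$ in~\cite{JKL}, and K\'ezdy and Lehel~\cite{KL} showed that $v(3,t)=(1/2+o(1))t^2$. Our first result confirms it in full.

\begin{theorem}\label{thm:three}
$v(3,t)=\binom{t+2}{2}$ for every $t\ge1$.
\end{theorem}

For general $k$, Tuza~\cite{Tuza} asked whether \eqref{eq:lower} is an equality for $t\ge k$, or at least whether it is asymptotically sharp. Very recently, Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite{IKLLS} found the asymptotics of $v(k,t)$ for $t\le k+1$ and $k\to\infty$. For fixed $k\ge4$ and growing $t$, to our knowledge only the order of magnitude $\Theta_k(t^{k-1})$ was known~\cite{GLT}. We determine the exact value in this range.

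\begin{theorem}\label{thm:general}
For every $k\ge4$ there is $t_0(k)$ such that for all $t\ge t_0(k)$,
\[
v(k,t)=\binom{t+k-2}{k-1}+t+k-2 .
\]
Moreover, $H_{k,t}$ is the only extremal hypergraph up to isomorphism.
\end{theorem}

We do not settle Tuza's question when $k\ge4$ and $k\le t<t_0(k)$. There we show that \eqref{eq:lower} is tight up to a factor of $3$.

\subsection{Dimension-free arguments and set-pair inequalities}

For every edge $E$ of a $\tau$-critical hypergraph with $\tau=t$, there is a set $T_E$ of size $t-1$ that misses $E$ and meets all other edges. This suggests the following definition.

\begin{definition}
A family $\cA$ of $a$-element sets is an \emph{$(a,b)$-system} if for every $A\in\cA$ there is a set $B_A$ of size at most $b$ that is disjoint from $A$ and meets all other members of $\cA$. We write $V(\cA)=\bigcup_{A\in\cA}A$ and $\Phi(\cA)=|\cA|+|V(\cA)|$.
\end{definition}

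Bollob\'as' inequality~\cite{Bol} says that every $(a,b)$-system has at most $\binom{a+b}{a}$ members. A $k$-uniform $\tau$-critical hypergraph is a $(k,t-1)$-system, but such systems can have order $t^k$ vertices, which is too many for our purpose. Our first step uses the minimality of $t$ to pass to sets of size $k-1$.

\begin{theorem}\label{thm:reduction}
Let $k\ge3$, and let $H$ be a $k$-uniform $\tau$-critical hypergraph with $\tau(H)=t\ge1$. Then there is a $(k-1,t-1)$-system $\cA$ with $\Phi(\cA)\ge|V(H)|$. Moreover, either this inequality is strict, or there are distinct vertices $v_A\notin V(\cA)$, $A\in\cA$, such that every $A\cup\{v_A\}$ is an edge of $H$.
\end{theorem}

The second step shows that the family of all $a$-subsets of an $(a+b)$-set, which is extremal in Bollob\'as' inequality, remains extremal when the vertices are counted as well.

\begin{theorem}\label{thm:pairs}
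For every $a\ge3$ there is $b_0(a)$ such that every $(a,b)$-system $\cA$ with $b\ge b_0(a)$ satisfies
\[
\Phi(\cA)\le\binom{a+b}{a}+a+b .
\]
Equality holds only if $\cA$ consists of all $a$-subsets of an $(a+b)$-set.
\end{theorem}

For sets of size two, no assumption on $b$ is needed.

\begin{theorem}\label{thm:graphs}
For every $b\ge0$, every $(2,b)$-system $\cA$ satisfies $\Phi(\cA)\le\binom{b+3}{2}$.
\end{theorem}

Gy\'arf\'as and Lehel~\cite{GL} proved this bound for $\tau$-critical graphs. We need it for all $(2,b)$-systems, and this larger class has new extremal examples. For instance, $h$ disjoint stars with $s$ leaves each form a $(2,h+s-2)$-system, which attains the bound when $h\in\{s,s+1\}$.

These statements imply our main results. Theorem~\ref{thm:three} follows from \eqref{eq:lower} and Theorems~\ref{thm:reduction} and~\ref{thm:graphs}. The formula in Theorem~\ref{thm:general} follows from \eqref{eq:lower} and Theorems~\ref{thm:reduction} and~\ref{thm:pairs}. If $H$ attains it, then the equality cases of these two theorems show that $H$ contains a copy of $H_{k,t}$. This copy already has transversal number $t$, so by criticality it is all of $H$.

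The proof of Theorem~\ref{thm:pairs} resembles the method by which Alon, Jin and Sudakov~\cite{AJS} determined the Helly number of Hamming balls. They give each pair of strings a share of the ambient space whose relative size does not depend on the dimension. A pair with room to spare gets a larger share, and a tie-breaking rule keeps the shares independent. The shares are spaces of polynomials in general, and disjoint events for binary strings. Our shares are also disjoint events. In our setting the dimension is the number of vertices, which is the quantity to be bounded. We enlarge the share of each set in proportion to the number of its vertices of small degree, while the other sets keep essentially the share they have in the permutation proof of Bollob\'as' inequality~\cite{Kat}.

We draw on several earlier ideas. Treating vertices of small and large degree separately is an idea of~\cite{IKLLS}, where it is used for $a\ge b$. For vertices of large degree we use an entropy inequality of Chao and Yu~\cite{CY}. The proofs of Theorems~\ref{thm:reduction} and~\ref{thm:graphs} are combinatorial. The first is modelled on the Gallai--Edmonds theory of matchings~\cite{Edm} and on the Hall-type lemma in~\cite{GLT}. The second uses a contraction due to Erd\H{o}s, Hajnal and Moon~\cite{EHM}.

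Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:reduction}, Theorem~\ref{thm:pairs} in Section~\ref{sec:general}, and Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}. Section~\ref{sec:related} treats maximum cliques and gives a bound valid for all parameters, and Section~\ref{sec:concluding} lists some open problems. Throughout, $S+x$ and $S-x$ stand for $S\cup\{x\}$ and $S\setminus\{x\}$.

\section{Reduction to set pairs}\label{sec:reduction}

We first verify the known lower bound \eqref{eq:lower}; see~\cite{SP,GLT}.

\begin{proposition}
For $k\ge2$ and $t\ge1$, the hypergraph $H_{k,t}$ is $\tau$-critical and $\tau(H_{k,t})=t$.
\end{proposition}
\begin{proof}
Suppose a transversal has exactly $t-j$ vertices in $X$, where $j\ge1$. Then it misses $\binom{k-2+j}{k-1}\ge j$ of the sets $A$, and it contains $v_A$ for each of them. Hence $\tau\ge t$. On the other hand, $X\setminus A$ has size $t-1$ and meets every edge except $A+v_A$.
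\end{proof}

For the rest of this section, $H$ is as in Theorem~\ref{thm:reduction}. A \emph{block} is a set of $k+1$ vertices all of whose $k$-subsets are edges. A \emph{frame} consists of a set $\cM$ of edges and a set $\cQ$ of blocks such that any two edges of $\cM$ share at most $k-2$ vertices, and every block of $\cQ$ is disjoint from all other members of $\cM\cup\cQ$. The frame \emph{covers} the vertices that lie in its members.

\begin{lemma}\label{lem:frame}
Some frame covers all vertices of $H$.
\end{lemma}
\begin{proof}
Call a frame \emph{maximum} if it covers as many vertices as possible, and suppose that such frames leave a vertex uncovered. We will find a transversal of size less than $t$.

\begin{claim}\label{cl:swap}
Let $z$ be uncovered by a maximum frame $(\cM,\cQ)$, and let $F$ be an edge containing $z$. Then $\cM$ contains an edge of the form $G=F-z+p$. Replacing $G$ by $F$ gives a maximum frame in which $p$ is uncovered.
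\end{claim}
\begin{proof}
Suppose that $F$ meets a block of $\cQ$. For every such block $Q$, pick $v_Q\in Q\cap F$ and replace $Q$ by the edge $Q-v_Q$. Then add $F$. The vertices $z$ and $v_Q$ lie in no member other than $F$, so $F$ shares at most $k-2$ vertices with each of the other edges. We obtain a frame covering more vertices, which is impossible. Thus $F$ meets no block of $\cQ$.

Since $F$ cannot be added to $\cM$, some $G\in\cM$ shares $k-1$ vertices with it. As $z\notin G$, we have $G=F-z+p$ for some $p$. Every other $G'\in\cM$ satisfies $F\cap G'\subseteq G\cap G'$, so replacing $G$ by $F$ gives a frame. It covers $z$ and every previously covered vertex, except possibly $p$. By maximality, it does not cover $p$.
\end{proof}

We call this operation a \emph{swap}. Note that swaps are reversible. Fix a maximum frame and list its edges as $(G_1,\dots,G_r)$, so that a swap changes one entry of the list. A \emph{state} is a list that can be reached from this one by a sequence of swaps. Let $Z$ be the set of vertices that are uncovered in at least one state.

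A swap changes the number of entries containing a given vertex only from $0$ to $1$ or from $1$ to $0$. Hence, in every state, each vertex of $Z$ lies in at most one entry. Also, a swap adds and removes only vertices of $Z$, so the set $C_j:=G_j\setminus Z$ is the same in all states.

\begin{claim}\label{cl:base}
Every $C_j$ is nonempty.
\end{claim}
\begin{proof}
Suppose that $C_j=\emptyset$. Then, in every state, the $j$th entry is disjoint from the others. So Claim~\ref{cl:swap} gives the following.
\begin{itemize}
\item[$(*)$] If $u$ is uncovered in a state with $j$th entry $K$, then every edge that contains $u$ and meets $K$ is a subset of $K+u$.
\end{itemize}
Take a sequence of swaps that visits all states, and let $K_0,K_1,\dots$ be the successive values of the $j$th entry. Every vertex of $K_0$ is uncovered at some point, so the sets $K_i$ have no common vertex. Therefore $K_{i-1}\cap K_i\ne K_i\cap K_{i+1}$ for some $i$.

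Let $u$ be the vertex of $K_i\setminus K_{i+1}$, and put $Q=K_{i+1}+u$. Then $u\in K_{i-1}$, and $K_{i-1}$ meets $K_{i+1}$ because $k\ge3$. Right after the swap from $K_i$ to $K_{i+1}$ the vertex $u$ is uncovered, so $(*)$ gives $K_{i-1}\subseteq Q$. Thus $K_{i-1},K_i,K_{i+1}$ are three distinct edges inside the $(k+1)$-set $Q$.

Next we show that no swap takes the $j$th entry out of $Q$. Suppose that $Q-y$ is replaced by $K=Q-y-x+w$ with $w\notin Q$. One of our three edges has the form $Q-y'$ with $y'\notin\{x,y\}$. This edge contains the uncovered vertex $x$, and it meets $K$ because $|Q|\ge4$. It also contains $y\notin K+x$, contradicting $(*)$.

By reversibility, all the sets $K_0,K_1,\dots$ lie in $Q$. They have no common vertex, so all $k$-subsets of $Q$ occur among them, and $Q$ is a block. Now take the state above in which the $j$th entry is $Q-u$ and $u$ is uncovered. Replacing this entry by the block $Q$ gives a frame that covers more vertices, a contradiction.
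\end{proof}

Pick $z\in Z$ and an edge $F$ containing $z$. Then $T=T_F+z$ is a transversal of size $t$. Let $J$ be the set of indices $j$ with $C_j\cap T=\emptyset$, and consider a state in which $z$ is uncovered. For each $j\in J$, the set $T$ meets the $j$th entry in a vertex of $Z$. These vertices are distinct from each other and from $z$, so $|T\cap Z|\ge|J|+1$.

By Claim~\ref{cl:base}, we may choose $c_j\in C_j$ for each $j\in J$. The set $T'=(T\setminus Z)\cup\{c_j:j\in J\}$ has size less than $t$. It meets every $C_j$ and every edge disjoint from $Z$. By Claim~\ref{cl:swap}, any other edge is an entry of some state, and hence contains some $C_j$. So $T'$ is a transversal, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take a frame $(\cM,\cQ)$ that covers all vertices. After deleting redundant edges, every $E\in\cM$ has a vertex $v_E$ that lies in no other member. Put $A_E=E-v_E$. These sets are distinct by the definition of a frame, and they contain none of the vertices $v_F$. For every $Q\in\cQ$, take two disjoint $(k-1)$-sets $A_Q^1,A_Q^2$ of new vertices. Let $\cA$ consist of all the sets $A_E$ and $A_Q^i$. A block has $k+1$ vertices and contributes $2k$ to $\Phi(\cA)$, so
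\[
\Phi(\cA)=|V(H)|+(k-1)|\cQ| .
\]
This gives the inequality. If it is an equality, then $\cQ=\emptyset$, which gives the last assertion of the theorem.

It remains to construct $B_A$ for $A\in\cA$. Let $E_0=E$ if $A=A_E$, and let $E_0$ be any edge inside $Q$ if $A=A_Q^i$. We modify $T_{E_0}$ as follows. Each vertex $v_F\in T_{E_0}$ is replaced by a vertex of $A_F\setminus A$, which exists because $F\ne E_0$. For each $Q'\in\cQ$, the set $T_{E_0}$ has at least two vertices in $Q'$ if $E_0\not\subseteq Q'$, and at least one otherwise. We replace them by one vertex from each of the sets $A_{Q'}^1,A_{Q'}^2$ that differs from $A$. The resulting set has size at most $t-1$, misses $A$ and meets all other members of $\cA$.
\end{proof}

\section{Sets of general size}\label{sec:general}

In this section $a\ge3$ is fixed, $b$ is large and $\cA$ is an $(a,b)$-system. Implicit constants depend only on $a$. By adding new vertices, we may assume that $|B_A|=b$ for all $A$. Put
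\[
N=a+b,\qquad M=\binom Na,\qquad \Delta=M-|\cA|\ge0 .
\]
The \emph{degree} $d(C)$ of a set $C$ is the number of members containing it. Removing $C$ from these members leaves an $(a-|C|,b)$-system, so Bollob\'as' inequality gives
\begin{equation}\label{eq:degree}
d(C)\le\binom{b+j}{j}\le(2b)^j\qquad\text{when }|C|=a-j .
\end{equation}
Let $D=b^{1/3}$. A vertex of $V(\cA)$ is \emph{light} if its degree is at most $D$, and \emph{heavy} otherwise. Let $L$ and $U$ be the sets of light and heavy vertices. We bound the size of each in terms of $\Delta$.

\begin{lemma}\label{lem:light}
$1.1\,|L|\le\Delta$.
\end{lemma}

\begin{lemma}\label{lem:heavy}
$|U|\le N+O(\Delta\log b/D)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For large $b$, the two lemmas give $|V(\cA)|\le N+0.95\Delta$, and so $\Phi(\cA)\le M+N-0.05\Delta$. Equality in the theorem forces $|\cA|=M$ and $|V(\cA)|=N$.
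\end{proof}

Both lemmas are proved in the same probability space. Every vertex $v$ of the sets $A$ and $B_A$ receives an independent uniform \emph{arrival time} $\alpha_v\in[0,1]$. We may assume that these times are positive and distinct. A set $S$ becomes \emph{complete} at time $\alpha(S)=\max_{v\in S}\alpha_v$, where $\alpha(\emptyset)=0$.

\subsection{Light vertices}

Define $\varphi(z)=1-(1-z)^3$ for $0\le z\le1$, and $\varphi(z)=1$ for $z\ge1$. This function is concave, nondecreasing and $3$-Lipschitz, and $\varphi(z)\ge z$ on $[0,1]$. We need one more property.

\begin{claim}\label{cl:phi}
If $0\le\lambda\le1$ and $\mu=\max\{1-\lambda,1/10\}$, then $a\lambda\mu^{a-1}\le\frac49\varphi(a\lambda)$.
\end{claim}
\begin{proof}
Put $z=a\lambda$ and suppose first that $z\le1$, so that $\mu=1-z/a$. The derivative of $(a-1)\ln(1-z/a)$ with respect to $a$ is $\ln(1-\frac za)+\frac za\cdot\frac{a-1}{a-z}\le0$. Hence $\mu^{a-1}\le(1-z/3)^2$, and the claim follows from the identity
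\[
\tfrac49\varphi(z)-z(1-z/3)^2=\tfrac13z(1-z)^2 .
\]
If $z\ge1$, then $\varphi(z)=1$. Here we use $a\lambda(1-\lambda)^{a-1}\le(1-1/a)^{a-1}\le\frac49$ and $a\cdot10^{1-a}\le\frac49$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
For $A\in\cA$, let $C_A=A\cap U$, $j(A)=|A\cap L|$ and $\ell_A=|B_A\cap L|$. For an $(a-1)$-set $C\subseteq U$, the \emph{group} of $C$ consists of the members $A$ with $C_A=C$. Let $s_C$ be its size, and put $\pi_C=0.99\,\varphi(as_C/N)$. We \emph{mark} some members, with all random choices independent of each other and of the arrival times.
\begin{itemize}
\item Every $A$ with $j(A)=0$ is marked.
\item In the group of each $C$, with probability $\pi_C$ we mark one uniformly random member, and otherwise we mark none.
\item Every $A$ with $j(A)\ge2$ is marked with probability $3a\cdot a!\cdot b^{-j(A)}$.
\end{itemize}
A given member is marked with probability $O(1/b)$ if $j(A)=1$, since $\varphi(z)\le3z$. It is marked with probability $O(1/b^2)$ if $j(A)\ge2$.

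Order the marked members by increasing $\alpha(C_A)$. Ties go to the member with the larger $|C_A|$, and any remaining ties are broken by a fixed order on $\cA$. Let $\cW_A$ be the event that $A$ is marked and comes first, and put $w_A=M\Pr[\cW_A]$. These events are disjoint, so
\begin{equation}\label{eq:shares}
\sum_{A\in\cA}w_A\le M .
\end{equation}
We now bound each share $w_A$ from below.

\begin{claim}\label{cl:share}
Let $A\in\cA$, $C=C_A$ and $h=\max\{b-\ell_A,\lceil b/10\rceil\}$. Put $\rho_A=\frac1a\sum_{x\in A}\pi_{A-x}$ if $j(A)=0$, and $\rho_A=0$ otherwise. Then
\[
\Pr[\cW_A]\ge\Pr[A\text{ is marked}]\cdot\binom{h+|C|}{|C|}^{-1}\Big(1-\rho_A-O(D\ell_A/b^2)\Big).
\]
\end{claim}
\begin{proof}
Choose an $h$-set $B^*$ with $B_A\setminus L\subseteq B^*\subseteq B_A$. The set $C$ is complete before any vertex of $B^*$ arrives with probability $\binom{h+|C|}{|C|}^{-1}$. Condition on this event and on $A$ being marked. Then $\EE[\alpha(C)]=|C|/(h+|C|+1)=O(1/b)$.

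Suppose that another member $A'$ is marked and precedes $A$. Then $C_{A'}$ misses $B^*$, so $A'$ contains a light vertex of $B_A$. This leaves at most $D\ell_A$ candidates for $A'$, of three kinds.

If $C_{A'}\not\subseteq C$, then some vertex outside $C\cup B^*$, which we may fix in advance, has to arrive by time $\alpha(C)$. This has probability $O(1/b)$. Independently, $A'$ is marked with probability $O(1/b)$. If $C_{A'}\subseteq C$ and $j(A')\ge2$, then $A'$ is marked with probability $O(1/b^2)$. Together, these two kinds contribute $O(D\ell_A/b^2)$.

Finally, let $C_{A'}\subseteq C$ and $j(A')=1$, so that $j(A)\le1$. If $j(A)=1$, then $A'$ is in the same group as $A$ and is not marked. If $j(A)=0$, then $C_{A'}=A-x$ for some $x$. By the tie-breaking rule, $A'$ can precede $A$ only if $x$ is the last vertex of $A$ to arrive. The last vertex is uniform in $A$, so this kind contributes at most $\rho_A$.
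\end{proof}

Note that the error term in Claim~\ref{cl:share} is always $o(1)$. We apply the claim in three cases.

\medskip\noindent\emph{Case 1: $j=j(A)\ge2$.} Since $h\le b$ and $M/\binom{b+a-j}{a-j}\ge b^j/a!$, we get $w_A\ge(1-o(1))3a\ge1+1.2j$.

\medskip\noindent\emph{Case 2: $j(A)=1$.} Put $\lambda=s_C/N$, which is at most $1$ by \eqref{eq:degree}, and let $\mu$ be as in Claim~\ref{cl:phi}. The set $B_A$ contains the light vertex of every other member of the group. So $\ell_A\ge s_C-1$ and $h\le(1+o(1))\mu b$. By Claim~\ref{cl:phi},
\[
w_A\ge(1-o(1))\,\frac{b^a}{a!}\cdot\frac{0.99\,\varphi(a\lambda)}{\lambda b}\cdot\frac{(a-1)!}{(\mu b)^{a-1}}\ge(1-o(1))\,0.99\cdot\frac94\ge2.2 .
\]

\medskip\noindent\emph{Case 3: $j(A)=0$.} The sum $\sum_{x\in A}s_{A-x}$ counts the pairs $(x,u)$ with $x\in A$, $u\in L$ and $A-x+u\in\cA$. Each such $u$ lies in $B_A$. Let $r_A$ be the number of these pairs whose vertex $u$ occurs in more than one pair. There are at most $\ell_A$ other pairs. Put $\Lambda=\ell_A/N$. Using first the Lipschitz property of $\varphi$ and then its concavity, we get
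\[
\rho_A\le0.99\,\varphi(\Lambda)+3r_A/N .
\]
Since $\varphi(\Lambda)\ge\Lambda$, the error term in Claim~\ref{cl:share} is at most $0.005\,\varphi(\Lambda)$. Therefore
\[
w_A\ge R\,\big(1-0.995\,\varphi(\Lambda)-3r_A/N\big),\qquad\text{where }R=\prod_{i=1}^a\frac{b+i}{h+i}.
\]
Here $(N/(h+a))^3\le R\le10^a$. If $h=b-\ell_A$, then $R\ge(1-\Lambda)^{-3}$, and otherwise $R\ge200$. As $1-0.995\,\varphi(\Lambda)\ge\max\{(1-\Lambda)^3,0.005\}$, in both cases $w_A\ge1-O(r_A/b)$.

\medskip
A pair $(x,u)$ counted by $r_A$ yields two distinct members $A-x+u$ and $A-x'+u$ containing $u$. Together with $u$, they determine $A$ and $x$. Hence $\sum_Ar_A\le D^2|L|$. Also $\sum_Aj(A)\ge|L|$. Substituting the three cases into \eqref{eq:shares}, we obtain
\[
M\ge|\cA|+1.2|L|-O(D^2|L|/b)\ge|\cA|+1.1|L| .\qedhere
\]
\end{proof}

\subsection{Heavy vertices}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Call $(A,x,w)$ a \emph{defect} if $A\in\cA$, $x\in A$, $w\in B_A$ and $A-x+w\notin\cA$. Every member other than $A$ that contains $A-x$ has its remaining vertex in $B_A$. So the number of defects is
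\[
\partial=\sum_{A\in\cA}\sum_{x\in A}\big(b+1-d(A-x)\big).
\]

\begin{claim}\label{cl:defects}
$\partial=O(b\Delta)$.
\end{claim}
\begin{proof}
Let $\cE_A$ be the event that $A$ is complete before any vertex of $B_A$ arrives. It has probability $1/M$, and it implies that $A$ is complete strictly before every other member. So these events are disjoint, and none of them occurs with probability $\Delta/M$.

Put $\theta=2^{-a-3}/b$. For a defect $(A,x,w)$, let $\cD_{A,x,w}$ be the event that
\begin{enumerate}
\item[(i)] all vertices of $A+w$ arrive by time $\theta$, and $x$ is the last of them;
\item[(ii)] no vertex of $B_A-w$ arrives by time $\theta$;
\item[(iii)] every member that is complete by time $\theta$ is a subset of $A+w$.
\end{enumerate}
Conditions (i) and (ii) hold with probability $\theta^{a+1}(1-\theta)^{b-1}/(a+1)=\Omega(b^{-a-1})$. Condition on them, and sort the members violating (iii) by their intersection with $A+w$. For an intersection of size $a-j$ with $j\ge1$, their expected number is at most $(2b\theta)^j\le2^{-a-2}$ by \eqref{eq:degree}. There are at most $2^{a+1}$ possible intersections, so (iii) holds with probability at least $1/2$. Thus $\Pr[\cD_{A,x,w}]=\Omega(b^{-a-1})$.

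Suppose that $\cD_{A,x,w}$ occurs. Since $A-x+w\notin\cA$, all members that are complete by time $\theta$ contain $x$ and become complete at time $\alpha_x$. There are at most $a$ of them, and $A$ is one. So $\cE_{A'}$ fails for every $A'\ne A$, and $\cE_A$ fails because $w$ arrives before $x$. Moreover, $A$ and the arrival times determine $x$ and $w$, so at most $a$ of the events $\cD_{A,x,w}$ occur together. It follows that $\partial\cdot\Omega(b^{-a-1})\le a\Delta/M$, which proves the claim.
\end{proof}

Let $r=a-1$ and $D_0=\binom{b+r}{r}$, so that $d(v)\le D_0$ for every vertex $v$. For $v\in V(\cA)$, put
\[
\partial_v=\sum_{A\ni v}\ \sum_{x\in A-v}\big(b+1-d(A-x)\big).
\]
Note that $\sum_v\partial_v=r\partial$.

\begin{claim}\label{cl:entropy}
$d(v)\big(1-d(v)/D_0\big)\le\partial_v\ln(b+1)/b$ for every $v\in V(\cA)$.
\end{claim}
\begin{proof}
Choose a uniformly random member $A\ni v$ and a uniformly random ordering $(X_1,\dots,X_r)$ of $A-v$. Let $s_i=\exp H(X_i\mid X_1,\dots,X_{i-1})$, where $H$ is the entropy in base $e$. Then $s_1\cdots s_r=r!\,d(v)$ and $\ln s_r=\EE\ln d(A-X_r)$. In particular, $s_r\le b+1$.

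We have $s_i\ge s_{i+1}+1$; this is the inequality of Chao and Yu~\cite{CY}, and we recall its proof. Using an independent coin, let $Y=X_i$ with probability $p=1/(1+s_{i+1})$, and $Y=X_{i+1}$ otherwise. By symmetry, $\ln s_i=H(Y\mid X_1,\dots,X_{i-1})$. Since $X_{i+1}\ne X_i$, this is at least
\[
H(Y\mid X_1,\dots,X_i)=-p\ln p-(1-p)\ln(1-p)+(1-p)\ln s_{i+1}=\ln(1+s_{i+1}).
\]
Consequently, $r!\,d(v)\ge\prod_{i=0}^{r-1}(s_r+i)\ge\big(\frac{s_r}{b+1}\big)^r\,r!\,D_0$. Using $1-e^{-z}\le z$ and the convexity of $y\mapsto\ln\frac{b+1}{y}$ on $[1,b+1]$, we conclude that
\[
1-\frac{d(v)}{D_0}\le r\,\EE\ln\frac{b+1}{d(A-X_r)}\le\frac{r\ln(b+1)}{b}\,\EE\big[b+1-d(A-X_r)\big]=\frac{\ln(b+1)}{b}\cdot\frac{\partial_v}{d(v)} .\qedhere
\]
\end{proof}

The two claims give
\[
\sum_{v\in V(\cA)}d(v)\big(1-d(v)/D_0\big)=O(\Delta\log b),
\]
and all terms of this sum are nonnegative. A heavy vertex with $d(v)\le D_0/2$ contributes at least $D/2$, so there are $O(\Delta\log b/D)$ such vertices. Let $U'$ be the set of the other heavy vertices. Each $v\in U'$ contributes at least $(D_0-d(v))/2$. Hence
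\[
|U'|D_0\le\sum_{v\in U'}d(v)+O(\Delta\log b)\le aM+O(\Delta\log b).
\]
Since $aM=ND_0$ and $D_0\ge D$, the lemma follows.
\end{proof}

\section{Sets of size two}\label{sec:graphs}

When $a=2$, the star forests from the introduction show that the light vertices leave no slack, so the estimates of Section~\ref{sec:general} do not suffice. We use induction instead.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We view the system as a graph $G$ and always discard isolated vertices. Put $N=b+2$, so the goal is $\Phi(G)\le\binom{N+1}{2}$. If $b=0$, then $G$ has at most one edge and the bound holds. For $b\ge1$, by induction it is enough to find a $(2,b-1)$-system $G'$ with $\Phi(G')\ge\Phi(G)-N$.

Let $\Gamma(x)$ be the neighbourhood of $x$. For an edge $e=xy$, put $W_e=e\cup B_e$. This set has size at most $N$, contains $\Gamma(x)\cup\Gamma(y)$ and meets every edge.

If some component of $G$ is a single edge, we delete it. Every remaining $B_e$ loses a vertex, and $\Phi$ drops by $3\le N$. So assume that there is no such component. A \emph{leaf} is a vertex of degree one, and a \emph{hub} is a neighbour of a leaf. Let $h$ be the number of hubs. For a hub $c$, let $s(c)$ be the number of leaves adjacent to it, and let $S_c$ consist of $c$ and these leaves. The sets $S_c$ are disjoint, and every $W_e$ meets each of them. An edge is \emph{inner} if it contains no hub. An inner edge $xy$ is \emph{tight} if $x$ and $y$ have no common neighbour and $|\Gamma(x)\cup\Gamma(y)|=N$.

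\medskip\noindent\emph{Case 1: some inner edge $xy$ is not tight.} Obtain $G'$ by deleting $y$ and all edges $xw$ with $w\notin\Gamma(y)$. This removes $|\Gamma(x)\cup\Gamma(y)|-1$ edges. We lose the vertex $y$, and also $x$ if there is no common neighbour. No other vertex becomes isolated, because $x$ and $y$ are not hubs. As $xy$ is not tight, $\Phi$ drops by at most $N$.

Let $f$ be an edge of $G'$. If $y\in B_f$, then $B_f-y$ meets all other edges of $G'$. If $y\notin B_f$, then $\Gamma(y)\subseteq B_f$. In this case $x\in B_f$, and $B_f-x$ meets all other edges of $G'$. So $G'$ is a $(2,b-1)$-system.

\medskip\noindent\emph{Case 2: there is an inner edge, and all inner edges are tight.} Now $W_{xy}=\Gamma(x)\cup\Gamma(y)$ for every inner edge $xy$. This set contains no leaves, so it contains every hub.

We claim that there are no hubs. Fix an inner edge $xy$ and suppose that $c$ is a hub, adjacent to $x$, say. Then $c$ is not adjacent to $y$. If $q\in\Gamma(y)$ is not a hub, then $yq$ is inner, so $c$ is adjacent to $q$. Hence $W_{cx}$ contains all the $N-h$ vertices of $W_{xy}$ that are not hubs, and none of these lies in a set $S_{c'}$. It also contains a vertex of each $S_{c'}$, and at least two vertices of $S_c$. Thus $|W_{cx}|\ge N+1$, a contradiction.

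So all edges are tight. It follows that $G$ is triangle-free, that $d(x)+d(y)=N$ for every edge $xy$, and that $G$ has no induced matching of size two. In particular, $G$ is connected. Here we bound $\Phi(G)$ directly.

If $G$ is bipartite, then any two vertices on the same side have equal degrees and nested neighbourhoods. So $G$ is complete bipartite with $N$ vertices, and $\Phi(G)\le\binom N2+N$.

Otherwise $G$ is $d$-regular with $N=2d\ge4$. A shortest odd cycle is induced, so it has length five; call it $v_1\dots v_5$. Every vertex has at most two neighbours on this cycle, and we show that it has exactly two. This is clear for the $v_i$, so let $u$ be another vertex. If $v_1$, say, is its only neighbour on the cycle, then $uv_1$ and $v_3v_4$ form an induced matching. If $u$ has no neighbour on the cycle, take $w\in\Gamma(u)$. Some edge of the cycle avoids $\Gamma(w)$, and it forms an induced matching with $uw$. Therefore $G$ has $5d/2$ vertices, and since $d\ge2$,
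\[
\Phi(G)=\frac{5d(d+2)}4\le d(2d+1)=\binom{N+1}{2}.
\]

\medskip\noindent\emph{Case 3: every edge contains a hub.} If $2h\le N$, obtain $G'$ by deleting one leaf at each hub. No hub becomes isolated, so $\Phi$ drops by $2h$. Every remaining edge $f$ contains a hub, and $B_f$ contains the leaf deleted at that hub. So $G'$ is a $(2,b-1)$-system.

If $2h>N$, choose a hub $c$ with $s(c)$ minimum, and let $G'=G-S_c$. For every edge $f$ of $G'$ the set $B_f$ meets $S_c$, so $G'$ is a $(2,b-1)$-system. Now $\Phi$ drops by $d(c)+s(c)+1$, and it remains to show that $d(c)+s(c)<N$.

Let $d_0\ge s(c)$ be the number of neighbours of $c$ that are not hubs. None of them lies in $S_{c'}$ for $c'\ne c$. If $c$ is adjacent to no hub, then $N\ge|W_e|\ge d_0+h$ for any edge $e$ at $c$. Hence $d(c)+s(c)\le2d_0\le2(N-h)<N$. If $c$ is adjacent to a hub $c'$, then $N\ge|W_{cc'}|\ge d_0+h+s(c')$. Hence $d(c)+s(c)\le(d_0+h-1)+s(c')<N$.
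\end{proof}

\section{Related questions}\label{sec:related}

\subsection{Common vertices of maximum cliques}

A \emph{clique} in a $k$-uniform hypergraph is a set of vertices all of whose $k$-subsets are edges. The conjecture of Szemer\'edi and Petruska was originally posed as the first part of the following statement.

\begin{corollary}
Let $G$ be a $k$-uniform hypergraph on $n$ vertices whose largest cliques have size $n-t$, where $t\ge1$. Suppose that no vertex lies in all the largest cliques. If $k=3$, then $n\le\binom{t+2}{2}$. If $k\ge4$ and $t\ge t_0(k)$, then $n\le\binom{t+k-2}{k-1}+t+k-2$.
\end{corollary}
\begin{proof}
The complement of $G$ has transversal number $t$, and every vertex lies in one of its transversals of size $t$. Let $H$ be a minimal set of edges of the complement with $\tau(H)=t$. If some vertex were in no edge of $H$, removing it from such a transversal would give $\tau(H)<t$. So $H$ is $\tau$-critical and has $n$ vertices, and Theorems~\ref{thm:three} and~\ref{thm:general} apply.
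\end{proof}

\subsection{A bound for all parameters}

Theorem~\ref{thm:reduction} puts no restriction on $t$. Combining it with an argument of Tuza~\cite{Tuza}, we see that \eqref{eq:lower} is tight up to a factor of $3$ whenever $t\ge k$.

\begin{proposition}
$v(k,t)<\big(2+\frac{k-1}{t}\big)\binom{t+k-2}{k-1}$ for all $k\ge3$ and $t\ge1$.
\end{proposition}
\begin{proof}
We show by induction on $a$ that every $(a,b)$-system has fewer than $\binom{a+b+1}{a}$ vertices. For $a=1$ there are at most $b+1$. For $a\ge2$, delete redundant members until every $A$ has a vertex $v_A$ lying in no other member. There are at most $\binom{a+b}{a}$ vertices $v_A$. The distinct sets $A-v_A$ cover all other vertices, and they form an $(a-1,b)$-system, by the same replacement as in the proof of Theorem~\ref{thm:reduction}. So there are fewer than $\binom{a+b}{a}+\binom{a+b}{a-1}=\binom{a+b+1}{a}$ vertices in total.

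Theorem~\ref{thm:reduction} and Bollob\'as' inequality now give $v(k,t)<\binom{t+k-2}{k-1}+\binom{t+k-1}{k-1}$, which is the stated bound.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

The main remaining problem is whether Theorem~\ref{thm:general} gives the right value for all $t\ge k$. Our proof of Theorem~\ref{thm:pairs} makes no attempt to optimize $b_0(a)$, but some lower bound on $b$ is necessary. Take a set of size $2a-2$, and extend each of its $(a-1)$-subsets in two ways by a new vertex; a similar construction appears in~\cite{NP}. This is an $(a,a)$-system with $\Phi=4\binom{2a-2}{a-1}+2a-2$, which exceeds $\binom{2a}{a}+2a$ for all $a\ge3$. So the case $t=k\ge4$ needs more information about critical hypergraphs than Theorem~\ref{thm:reduction} retains. It would already be interesting to decide whether $b_0(a)$ can be taken linear in $a$.

For $k=3$ we have not described the extremal hypergraphs. They are not always unique: when $t=2$, two disjoint edges have as many vertices as $H_{3,2}$. Is $H_{3,t}$ the only one for large $t$? One way to answer this would be to find all equality cases of Theorem~\ref{thm:graphs} and to decide which of them can arise in Theorem~\ref{thm:reduction}.

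\begin{thebibliography}{99}

\bibitem{AJS} N. Alon, Z. Jin and B. Sudakov, The Helly number of Hamming balls and related problems, arXiv:2405.10275, 2024.

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{CY} T.-W. Chao and H.-H. H. Yu, Kruskal--Katona-type problems via the entropy method, \emph{J. Combin. Theory Ser. B} 169 (2024).

\bibitem{Edm} J. Edmonds, Paths, trees, and flowers, \emph{Canad. J. Math.} 17 (1965), 449--467.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On the minimal number of vertices representing the edges of a graph, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 6 (1961), 181--203.

\bibitem{EHM} P. Erd\H{o}s, A. Hajnal and J. W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{GL} A. Gy\'arf\'as and J. Lehel, Order plus size of $\tau$-critical graphs, \emph{J. Graph Theory} 96 (2021).

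\bibitem{GLT} A. Gy\'arf\'as, J. Lehel and Zs. Tuza, Upper bound on the order of $\tau$-critical hypergraphs, \emph{J. Combin. Theory Ser. B} 33 (1982), 161--165.

\bibitem{IKLLS} E. Iarovikova, A. Kupavskii, H. Liu, I. Lobatskii and Y. Shubin, Ground sets of intersecting set-pair systems and maximal intersecting families, arXiv:2611.36499, 2026.

\bibitem{JKL} A. S. Jobson, A. E. K\'ezdy and J. Lehel, The Szemer\'edi--Petruska conjecture for a few small values, \emph{Eur. J. Math.} 7 (2021).

\bibitem{Kat} G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, \emph{J. Combin. Theory Ser. A} 17 (1974), 265--266.

\bibitem{KL} A. E. K\'ezdy and J. Lehel, An asymptotic resolution of a conjecture of Szemer\'edi and Petruska, \emph{Discrete Math.} 346 (2023).

\bibitem{NP} Z. L. Nagy and B. Patk\'os, On the number of maximal intersecting $k$-uniform families and further applications of Tuza's set pair method, \emph{Electron. J. Combin.} 22 (2015), P1.83.

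\bibitem{SP} E. Szemer\'edi and G. Petruska, On a combinatorial problem I, \emph{Studia Sci. Math. Hungar.} 7 (1972), 363--374.

\bibitem{Tuza} Zs. Tuza, Critical hypergraphs and intersecting set-pair systems, \emph{J. Combin. Theory Ser. B} 39 (1985), 134--145.

\end{thebibliography}

\end{document}
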